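\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\caco}{\overline{\operatorname{aco}}}
\newcommand{\Ext}{\operatorname{ext}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\sten}{\widehat{\otimes}_{\pi_s}^{2,s}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{When Are Extreme (Symmetric) Tensors Elementary?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
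Let $X$ and $Y$ be real Banach spaces of dimension at least two. We prove that the extreme points of the unit ball of $X\pten Y$ are elementary for all equivalent norms on $X$ and $Y$ if and only if both spaces are reflexive and the compact operators from $X$ into $Y^*$ separate the points of $X\pten Y$. Every other pair can be renormed to have a non-elementary exposed tensor. We then prove the corresponding characterization for symmetric tensor squares. Finally, we construct a non-elementary tensor which is both strongly extreme and weakly strongly exposed, and we show that the tensor product of two preserved extreme points need not be preserved, or even extreme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The unit ball of a projective tensor product is the closed convex hull of its elementary tensors, so one expects its extreme points to be elementary. The work of Ruess and Stegall \cite{RS82} gives the formula
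\begin{equation}\label{RS}
\Ext(B_{X\pten Y})=\Ext(B_X)\otimes\Ext(B_Y)
\end{equation}
for dual spaces with suitable Radon--Nikod\'ym and approximation properties. No assumption is needed for strongly exposed points \cite{RS86} or denting points \cite{Werner}, which are always elementary. Garc\'ia-Lirola, Grelier, Mart\'inez-Cervantes and Rueda Zoca \cite{GGMR} reached the same conclusion for preserved extreme points when the compact operators from $X$ into $Y^*$ separate the points of $X\pten Y$, and they asked about arbitrary extreme points (see also \cite{ADGJR}). Dantas, Mazzitelli and Rodr\'iguez \cite{DMR} recently gave a counterexample, in which $X$ is a plane and $Y$ is a renorming of $c_0$. This leaves two basic problems: to find the spaces in which extreme tensors must be elementary, and to find the forms of extremality which make a tensor elementary in every space.

The symmetric setting has a parallel history. The extreme points of the ball of a symmetric projective tensor product are pure powers, up to sign, in finite dimensions \cite{RT} and under duality assumptions \cite{BR}. Counterexamples built on $c_0$ appear in \cite{DMR}.

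The reverse inclusion in \eqref{RS} has also been studied. It is asked in \cite[Question~3.9]{GGMR} whether $x\otimes y$ is a preserved extreme point whenever $x$ and $y$ are. Aliaga, Garc\'ia-Lirola, Guerrero-Viu, Raja and Rueda Zoca \cite{APEP} proved this when every operator from $X$ into $Y^*$ is compact.

In this paper we solve the first problem up to isomorphism. Theorem~\ref{thm:full} says that the extreme tensors are elementary for all equivalent norms exactly when $X$ and $Y$ are reflexive and the compact operators separate the points of $X\pten Y$. This gives geometric characterizations of reflexivity and, among reflexive spaces, of the compact approximation property. Theorem~\ref{thm:sym} is the analogue for symmetric squares. Concerning the second problem, Theorem~\ref{thm:strong} provides a non-elementary tensor which is strongly extreme and weakly strongly exposed. Thus the theorems of \cite{RS86,Werner} extend to neither of these notions, and the separation hypothesis of \cite{GGMR} cannot be removed. Theorem~\ref{thm:products} answers \cite[Question~3.9]{GGMR} in the negative and shows that, for reflexive spaces, the hypothesis of \cite{APEP} is necessary.

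The sufficiency parts of Theorems~\ref{thm:full} and~\ref{thm:sym} are essentially known, and our treatment of non-reflexive spaces adapts the construction in \cite{DMR}. The main work concerns reflexive spaces, where that construction is not available.

\section{Notation}

All Banach spaces are real. We write $\cco$ and $\caco$ for the closed convex and closed absolutely convex hulls, with a superscript $w^*$ for weak-star closures in the bidual. For $T\in Z^*$ and $\phi\in Z^{**}$, we write $T(\phi)$ instead of $\phi(T)$. Throughout the paper, $\rho_n:=n/(n+2)$.

Let $z\in B_Z$, and let $T\in Z^*$ satisfy $\|T\|=T(z)=1$. Then $T$ \emph{exposes} $z$ if it takes the value $1$ at no other point of $B_Z$. It \emph{weakly strongly exposes} $z$ if $z_k\to z$ weakly whenever $z_k\in B_Z$ and $T(z_k)\to1$. A point $z\in B_Z$ is \emph{strongly extreme} if $z_k\to z$ in norm whenever $z_k,z_k'\in B_Z$ and $(z_k+z_k')/2\to z$ in norm. It is a \emph{preserved extreme point} if it is extreme in $B_{Z^{**}}$. Denting points are strongly extreme. Strongly extreme points and weakly strongly exposed points are preserved extreme points.

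We identify $(X\pten Y)^*$ with the bounded bilinear forms on $X\times Y$, and we call a form \emph{compact} if its associated operator from $X$ into $Y^*$ is compact. The symmetric projective square $\sten X$ has unit ball $\caco\{x^{\otimes2}:x\in B_X\}$, and its dual is the space of continuous $2$-homogeneous polynomials. We put $x\vee y:=(x\otimes y+y\otimes x)/2$. A space has the \emph{compact approximation property} (CAP) if its identity is a limit of compact operators, uniformly on compact sets.

A set $A\subseteq X$ \emph{generates} an equivalent norm if $\caco(A)$ is the unit ball of that norm. If $A$ and $B$ generate the norms of $X$ and $Y$, then
\begin{equation}\label{balls}
B_{X\pten Y}=\caco(A\otimes B)\qquad\text{and}\qquad B_{\sten X}\subseteq\caco(A\vee A).
\end{equation}
Recall that every separable subspace of a reflexive space lies in a separable $1$-complemented one \cite{Lind}. We also need two standard facts.

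\begin{fact}\label{fact:slice}
Let $P\subseteq Z$ be bounded and let $T\in Z^*$ satisfy $T\leq1$ on $P$. If $v_k\in\cco(P)$ and $T(v_k)\to1$, then there are $\delta_k\to0$ and $v_k'\in\co\{p\in P:T(p)>1-\delta_k\}$ with $\|v_k-v_k'\|\to0$.
\end{fact}

\begin{proof}
We may assume that $v_k\in\co(P)$. Choose positive $\delta_k\to0$ with $T(v_k)>1-\delta_k^2$. The points with $T(p)\leq1-\delta_k$ have total weight less than $\delta_k$ in $v_k$. Discard them and renormalize.
\end{proof}

\begin{fact}\label{fact:basic}
Every non-reflexive Banach space has a bounded basic sequence $(y_n)$ and a functional $y^*$ such that $y^*(y_n)=1$ for all $n$.
\end{fact}

\begin{proof}
There is a bounded sequence without weak cluster points. It has a basic subsequence \cite[Theorem~1.5.6]{AK}, which is not weakly null. Pass to a further subsequence and rescale.
\end{proof}

We will use that the closed spans $[y_n]_{n\geq m}$ of the tails of a basic sequence have intersection $\{0\}$.

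\section{The projective tensor product}\label{sec:full}

This section is devoted to the following characterization.

\begin{introthm}\label{thm:full}
Let $X$ and $Y$ be Banach spaces of dimension at least two. The following statements are equivalent.
\begin{enumerate}[(a)]
\item Formula \eqref{RS} holds for all equivalent norms on $X$ and $Y$.
\item For all equivalent norms on $X$ and $Y$, every exposed point of $B_{X\pten Y}$ is elementary.
\item $X$ and $Y$ are reflexive and the compact forms separate the points of $X\pten Y$.
\end{enumerate}
\end{introthm}

The tensor of \cite{DMR} is the only point of the space in a certain triangle of the bidual. The vertices of that triangle come from $Y^{**}\setminus Y$. When the factors are reflexive, we use instead the weak-star limits of tensors $a\otimes b$ whose two factors tend weakly to zero. There are three steps. First, if (c) fails, some non-zero average of such limits belongs to $X\pten Y$ (Lemma~\ref{lem:average}). Next, we find a set of such limits whose weak-star closed convex hull meets $X\pten Y$ at exactly one point (Lemma~\ref{lem:single}). Finally, we turn this point into a face. The difficulty in the last step is that putting $a,a'$ in $B_X$ and $b,b'$ in $B_Y$ also puts the unwanted tensor $a\otimes b'$ in $B_{X\pten Y}$. Lemma~\ref{lem:paths} deals with this.

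We begin with the non-reflexive case. Fix unit vectors $z_1,z_2,z_3$ of the Euclidean plane with sum zero, so that $\langle z_i,z_j\rangle=-1/2$ for $i\neq j$.

\begin{lemma}\label{lem:nonreflexive}
If $Y$ is not reflexive, then there are equivalent norms on $\R^2$ and $Y$ for which $B_{\R^2\pten Y}$ has an exposed point of rank two.
\end{lemma}

\begin{proof}
Write $Y=\R^2\oplus Y_1$ and apply Fact~\ref{fact:basic} to $Y_1$. Put $T(x,z+y):=\langle x,z\rangle$ for $x,z\in\R^2$ and $y\in Y_1$. Use the norms generated by
\[
A:=\{z_1,z_2,z_3\}\quad\text{and}\quad B:=\eta B_Y\cup\{\rho_n(z_j+y_n):j\leq3,\ n\in\N\}.
\]
For small $\eta>0$ we have $T\leq1/2$ on $\pm A\otimes B$, except at the tensors $\rho_nz_j\otimes(z_j+y_n)$, where $T$ equals $\rho_n$. The rank two tensor
\[
u:=\frac13\sum_jz_j\otimes z_j=\frac13\sum_jz_j\otimes(z_j+y_n)
\]
belongs to the new unit ball, because each $\rho_nu$ does, and $T(u)=1$.

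Let $v$ be a point of that ball with $T(v)=1$. By Fact~\ref{fact:slice}, $v=\lim v_m$, where $v_m$ is a convex combination of tensors $z_j\otimes(z_j+y_n)$ with $n\geq m$. We may assume that the total weight of the index $j$ in $v_m$ tends to some $t_j$. The component of $v$ in $\R^2\otimes Y_1$ lies in $\R^2\otimes[y_n]_{n\geq m}$ for every $m$, so it is zero. Applying $y^*$ to this component gives $\sum_jt_jz_j=0$. Hence $t_1=t_2=t_3=1/3$ and $v=u$.
\end{proof}

Let $Z$ be a Banach space. We call a weak-star compact set $\Omega\subseteq B_{Z^{**}}$ \emph{additive} if $0\in\Omega$ and the sets $\Omega_r:=r^2\Omega$ satisfy $\Omega_r+\Omega_s\subseteq\Omega_{r+s}$ for $r,s\geq0$. In this case $\Omega_r$ increases with $r$, and
\begin{equation}\label{series}
\sum_n\omega_n\in\Omega_r\quad\text{whenever }\omega_n\in\Omega_{r_n}\text{ and }\sum_nr_n\leq r.
\end{equation}

\begin{fact}\label{fact:omega}
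Let $X$ and $Y$ be reflexive and let $Z:=X\pten Y$. Let $\Omega\subseteq Z^{**}$ consist of the weak-star limits of nets $a_\alpha\otimes b_\alpha$, where $(a_\alpha)\subseteq B_X$ and $(b_\alpha)\subseteq B_Y$ are weakly null. Then $\Omega$ is additive and symmetric, and a form vanishes on $\Omega$ if and only if it is compact.
\end{fact}

\begin{proof}
The set $\Omega$ is the intersection of the weak-star closures of the sets $(W\cap B_X)\otimes(W'\cap B_Y)$, where $W,W'$ are weak neighborhoods of zero. So it is compact and symmetric, and it contains $0$. Given $\omega\in\Omega_r$ and $\omega'\in\Omega_s$, first approximate $\omega$ by $a\otimes b$. Then approximate $\omega'$ by $a'\otimes b'$, with $a'$ and $b'$ so weakly small that $a\otimes b'+a'\otimes b$ is weakly small. The tensors $(a+a')\otimes(b+b')$ show that $\omega+\omega'\in\Omega_{r+s}$.

A compact operator sends bounded weakly null nets to norm null nets, so compact forms vanish on $\Omega$. If $T$ is not compact, there are a weakly null sequence $(a_n)\subseteq B_X$ and a sequence $(c_n)\subseteq B_Y$, weakly convergent to some $c$, with $\inf_nT(a_n,c_n)>0$. Then $b_n:=(c_n-c)/2$ is weakly null and
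\begin{equation}\label{noncompact}
\liminf_nT(a_n,b_n)>0.
\end{equation}
Thus $T$ does not vanish on $\Omega$.
\end{proof}

The first half of the next proof is an integration argument in the spirit of \cite{FS}.

\begin{lemma}\label{lem:average}
In Fact~\ref{fact:omega}, suppose that $X$ and $Y$ are separable and that the compact forms do not separate the points of $Z$. Then $U:=\caco^{w^*}(\Omega)$ contains a non-zero point of $Z$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{decomposition}
B_{Z^{**}}\subseteq B_Z+4U.
\end{equation}
Let $\Sigma$ be the closure of the set of triples $(x,y,x\otimes y)$ in the compact space $(B_X,w)\times(B_Y,w)\times(B_{Z^{**}},w^*)$. If $(x_\alpha,y_\alpha,x_\alpha\otimes y_\alpha)\to(x,y,\psi)$, then
\[
\psi-x\otimes y=w^*\text{-}\lim\,(x_\alpha-x)\otimes(y_\alpha-y)\in4\Omega.
\]
The weak-star integrals $\int\psi\,d\nu$, with $\nu$ a Radon probability on $\Sigma$, form a weak-star compact convex set containing $B_X\otimes B_Y$. Hence every $\phi\in B_{Z^{**}}$ is such an integral. By separability and Pettis' theorem, the Bochner integral $v:=\int x\otimes y\,d\nu$ exists and belongs to $B_Z$. For every form $T$ we have $T(\phi-v)\leq4\sup_\Omega T$, which proves \eqref{decomposition}.

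Suppose that $U\cap Z=\{0\}$, and consider the subspace $L:=\bigcup_nnU$. Then $L\cap Z=\{0\}$, so \eqref{decomposition} gives $L\cap B_{Z^{**}}=4U\cap B_{Z^{**}}$. By the Krein--\v Smulian theorem, $L$ is weak-star closed. By Fact~\ref{fact:omega}, it is therefore the annihilator of the compact forms. Since $L\cap Z=\{0\}$, these forms separate the points of $Z$, a contradiction.
\end{proof}

We have no control over $U\cap Z$, and in particular no reason for it to have an extreme point. The next lemma replaces it by a singleton. We state it abstractly because it will be used again in Section~\ref{sec:sym}.

\begin{lemma}\label{lem:single}
Let $Z$ be a separable Banach space and let $\Omega\subseteq B_{Z^{**}}$ be an additive set with $\caco^{w^*}(\Omega)\cap Z\neq\{0\}$. Then there are $r>0$, a set $\Gamma\subseteq\Omega_r\cup(-\Omega_r)$ and $T\in Z^*$ such that $T=1$ on $\Gamma$ and $\cco^{w^*}(\Gamma)\cap Z$ is a singleton.
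\end{lemma}

\begin{proof}
Let $E:=\bigcup_r(\Omega_r-\Omega_r)$, which is the linear span of $\Omega$. Suppose first that $E\cap Z\neq\{0\}$, so that $0\neq\omega_1-\omega_2\in Z$ for some $\omega_1,\omega_2\in\Omega$. If both lie in $Z$, let $\Gamma$ consist of a non-zero one. Otherwise neither lies in $Z$ and they are linearly independent. Then $\Gamma:=\{\omega_1,-\omega_2\}$ works, since its convex hull meets $Z$ only at the midpoint.

From now on, $E\cap Z=\{0\}$. Fix a non-zero $w\in\caco^{w^*}(\Omega)\cap Z$. The space $E$ is infinite-dimensional, since otherwise it would be weak-star closed and contain $w$. As $0\in\Omega$, there are Radon probabilities $\mu_+,\mu_-$ on $\Omega$ such that
\[
S(w)=\int S\,d\mu_+-\int S\,d\mu_-\qquad(S\in Z^*).
\]
Put $\mu:=(\mu_++\mu_-)/2$. Choose $(R_j)\subseteq Z^*$ with common kernel $\R w$ in $Z$ and with $R_1=R_2=R_3=0$.

\smallskip\noindent\emph{Step 1: functionals which detect $E$.}
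Fix a free ultrafilter $\mathcal U$ on $\N$. Let $\mathcal N$ be the space of linear functionals on $E$ of the form $\Lambda=\lim_{\mathcal U}T_i$, where $(T_i)$ is weak-star null in $Z^*$ and converges $\mu$-almost everywhere on $\Omega$. Each $\Lambda\in\mathcal N$ is bounded and $\mu$-measurable on $\Omega$, and dominated convergence gives $\int\Lambda\,d\mu_+=\int\Lambda\,d\mu_-$.

We claim that $\mathcal N$ separates the points of $E$. A non-zero $\zeta\in E$ does not belong to the separable space $Z$, so it is not weak-star sequentially continuous. Hence there is a weak-star null sequence $(T_i)$ with $T_i(\zeta)=1$ for all $i$. It is bounded in $L_2(\mu)$, so some sequence of its convex blocks converges almost everywhere. This proves the claim. In particular, $\mathcal N$ is infinite-dimensional.

\smallskip\noindent\emph{Step 2: a biorthogonal system.}
We construct $r_j\geq1$, $\eps_j>0$, $\zeta_j\in\Omega_{r_j}-\Omega_{r_j}$ and $\Psi_j\in\eps_jR_j+\mathcal N$ such that
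\begin{equation}\label{biorth}
\Psi_j(\zeta_l)=\delta_{jl}\quad\text{and}\quad\int|\Psi_j|\,d\mu<2^{-j}\beta_j,\quad\text{where }\beta_j:=4^{-j}r_j^{-2}.
\end{equation}
Suppose that this has been done for the indices $l<j$, and put
\[
r_j:=1+\sum_{l<j}r_l\sup_\Omega|\Psi_l|^{1/2}.
\]
The functionals in $\mathcal N$ which vanish at $\zeta_1,\dots,\zeta_{j-1}$ form an infinite-dimensional space. It contains some $\Lambda$ with $\int|\Lambda|\,d\mu<2^{-j}\beta_j$ and $\Lambda(\omega)=1$ for some $\omega\in\Omega$. This is clear if a non-zero element of the space vanishes almost everywhere. Otherwise we use a classical argument of Grothendieck. Take elements $\Lambda_1,\dots,\Lambda_n$ orthonormal in $L_2(\mu)$ and a point $\omega$ with $s:=\sum_i\Lambda_i(\omega)^2\geq n$. Then $\Lambda:=s^{-1}\sum_i\Lambda_i(\omega)\Lambda_i$ satisfies $\Lambda(\omega)=1$ and $\|\Lambda\|_{L_2(\mu)}\leq n^{-1/2}$.

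By Step~1, some $\Lambda'\in\mathcal N$ agrees with $R_j$ at $\zeta_1,\dots,\zeta_{j-1}$. For small $\eps>0$, let $\Psi_j$ be the multiple of $\Lambda+\eps(R_j-\Lambda')$ which equals $1$ at $\omega$. Setting $\zeta_j:=\omega-\sum_{l<j}\Psi_l(\omega)\zeta_l$ completes the induction.

Write $\zeta_j=\zeta_j^+-\zeta_j^-$ with $\zeta_j^\pm\in\Omega_{r_j}$, and put $\xi:=\sum_j\beta_j(\zeta_j^++\zeta_j^-)$. Since $\sum_j2r_j\sqrt{2\beta_j}<3$, it follows from \eqref{series} that
\begin{equation}\label{xi}
\xi+\sum_jt_j\zeta_j\in\Omega_3\quad\text{whenever }|t_j|\leq\beta_j\text{ for all }j.
\end{equation}

\smallskip\noindent\emph{Step 3: a new representation of $w$.}
By \eqref{biorth}, the function $\sum_j|\Psi_j|\,\|\zeta_j\|$ is $\mu$-integrable. Thus
\[
\Phi(\omega):=\omega-\sum_j\Psi_j(\omega)\zeta_j
\]
is defined almost everywhere. Each $\Psi_j$ has the same integral for $\mu_+$ and $\mu_-$, so
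\begin{equation}\label{newrep}
S(w)=\int S\circ\Phi\,d\mu_+-\int S\circ\Phi\,d\mu_-\qquad(S\in Z^*).
\end{equation}
For each $j$, pass to a subsequence of the sequence which defines $\Psi_j$. This gives a bounded sequence $(T_{j,i})_i\subseteq Z^*$ which converges to $\eps_jR_j$ on $Z$, and to $\Psi_j$ both almost everywhere and at every $\zeta_l$. By dominated convergence, $T_{j,i}\circ\Phi\to0$ almost everywhere and in $L_1(\mu)$. Passing to subsequences again, we may assume that
\[
N:=1+\sum_j\frac{|\Psi_j|}{\beta_j}+\sum_{j,i}i\,|T_{j,i}\circ\Phi|
\]
is integrable. Let $F:=\{\Phi(\omega)/N(\omega):N(\omega)<\infty\}$ and $\widetilde F:=\cco^{w^*}(F)$. By \eqref{xi}, we have $F+\xi\subseteq\Omega_4$. Put $c_\pm:=\int N\,d\mu_\pm$. Averaging $\Phi/N$ with respect to the probabilities $N\mu_\pm/c_\pm$, we deduce from \eqref{newrep} that
\[
w=c_+f_+-c_-f_-\quad\text{for some }f_+,f_-\in\widetilde F.
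\]
Moreover, $|T_{j,i}|\leq1/i$ on $F$, and hence on $\widetilde F$. Therefore $\widetilde F$ lies in the subspace
\[
H:=\{\phi\in Z^{**}:\lim_iT_{j,i}(\phi)=0\text{ for all }j\}.
\]
The choice of $(R_j)$ gives $H\cap Z=\R w$.

\smallskip\noindent\emph{Step 4: the set $\Gamma$.}
For $j\leq3$, the sequence $(T_{j,i})_i$ tends to zero on $H+Z$. So $\zeta_1,\zeta_2,\zeta_3$ are linearly independent modulo $H+Z$. Hence there are $\eta_1,\eta_2\in\Omega$ which are linearly independent modulo $H+Z+\R\xi$. Since $w\notin\R\xi$, we can choose $T\in Z^*$ with
\[
T(w)=2,\quad T(\xi)=0,\quad T(\eta_1)=1,\quad T(\eta_2)=-1.
\]
For $f\in\widetilde F$, put $t_\pm(f):=(1\mp c_\pm T(f))/2$. Fix a constant $C$ which dominates $c_\pm$ and all the numbers $|t_\pm(f)|$. Define weak-star continuous affine maps on $\widetilde F$ by
\[
\gamma_\pm(f):=\pm\big(c_\pm f+C(\xi+\eta_1+\eta_2)\big)+t_\pm(f)(\eta_1-\eta_2),
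\]
and let $\Gamma:=\gamma_+(F)\cup\gamma_-(F)$. Then $T=1$ on $\Gamma$. For $f\in F$, the point $\pm\gamma_\pm(f)$ is a combination of $f+\xi$, $\xi$, $\eta_1$ and $\eta_2$ with coefficients in $[0,2C]$. Hence $\Gamma\subseteq\Omega_r\cup(-\Omega_r)$ for some $r$.

Since $t_+(f_+)+t_-(f_-)=0$, we have $\gamma_+(f_+)+\gamma_-(f_-)=w$, and so $w/2\in\cco^{w^*}(\Gamma)$. Conversely, every $v\in\cco^{w^*}(\Gamma)$ has the form
\[
v=h+s(\xi+\eta_1+\eta_2)+t(\eta_1-\eta_2)\quad\text{with }h\in H\text{ and }s,t\in\R.
\]
If $v\in Z$, then $s=t=0$, so $v\in H\cap Z=\R w$. As $T(v)=1$, we get $v=w/2$.
\end{proof}

We will use this lemma in the following form. Let $u$ be the point of the singleton. By the Hahn--Banach theorem and the Lindel\"of property of $Z$, there is a sequence $(Q_m)\subseteq Z^*$, with $|Q_m|\leq1$ on $\Gamma$, such that the inequalities $|Q_m|\leq1$ describe $\caco^{w^*}(\Gamma)\cap Z$. A point of $\caco^{w^*}(\Gamma)$ at which $T=1$ belongs to $\cco^{w^*}(\Gamma)$. Therefore
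\begin{equation}\label{unique}
\{v\in Z:T(v)=1\text{ and }|Q_m(v)|\leq1\text{ for all }m\}=\{u\}.
\end{equation}

It remains to control the unwanted products. To each vector we attach a tail which identifies it, using a coding in the manner of Maurey and Rosenthal \cite{MR}. A mismatched pair then loses more from its tails than it can gain at the first mismatch.

\begin{lemma}\label{lem:paths}
Let $V,Z$ be Banach spaces, $J\colon V\times V\to Z$ a bounded bilinear map, $(S_m)$ a sequence of bounded bilinear forms on $V\times V$, $u\in Z$ and $r>0$. Suppose that, for all $n\in\N$, all $\eps>0$ and every weak neighborhood $W$ of zero,
\begin{equation}\label{hyp}
u\in\cco\{J(g,g):g\in W\cap rB_V,\ |S_m(g,g)|\leq1+\eps\text{ for }m\leq n\}.
\end{equation}
Then there are a bounded set $\mathcal A\subseteq V$ and constants $C_m\geq0$ such that $u\in\cco\{J(h,h):h\in\mathcal A\}$ and, for all $h,h'\in\mathcal A$, $l\leq3$ and $m\in\N$,
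\[
|S_l(h,h')|\leq1\qquad\text{and}\qquad|S_m(h,h')|\leq1+C_m\big(1-|S_l(h,h')|\big).
\]
\end{lemma}

\begin{proof}
Rescaling the norm of $V$, we may assume that $r=1$. Choose $\theta\in(0,1)$ with $(1-\theta)\|S_l\|\leq1/2$ for $l\leq3$. Put
\[
\alpha_i:=\sqrt{(1-\theta)\theta^i}\quad(i\geq0),\qquad\alpha:=\sum_i\alpha_i,\qquad\eps_n:=\frac1{n\alpha^2}.
\]
By \eqref{hyp}, we can choose inductively finite symmetric sets $G_n\subseteq B_V$ and symmetric probabilities $p_n$ on them such that
\begin{enumerate}[(i)]
\item $\|u-\sum_{g\in G_n}p_n(g)J(g,g)\|\leq\eps_n$;
\item $|S_m(g,g)|\leq1+\eps_n$ for $g\in G_n$ and $m\leq n$;
\item $|S_m(g,g')|,|S_m(g',g)|\leq\eps_n$ for $g\in G_n$, $g'\in\bigcup_{n'<n}G_{n'}$ and $m\leq n$.
\end{enumerate}
Regard the sets $G_n$ as disjoint. Fix an injection $\kappa$ from their union into the even numbers such that $\kappa(g)>n$ for $g\in G_n$. For odd $k\geq3$, a \emph{path from $k$} is a sequence $(g_i)_{i\geq0}$ with $g_0\in G_k$ and $g_{i+1}\in G_{\kappa(g_i)}$. Let $\mathcal A$ consist of the vectors $h=\rho_k\sum_i\alpha_ig_i$ associated with all these paths.

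Choose a path from $k$ at random, using the probabilities $p_n$ at each step. By symmetry, each $g_i$ has conditional mean zero given its predecessors. Thus $J(g_i,g_{i'})$ has mean zero for $i\neq i'$. Since $\sum_i\alpha_i^2=1$, condition (i) shows that the mean of $J(h,h)$ is within $\eps_k$ of $\rho_k^2u$. Letting $k\to\infty$ gives the first assertion.

Now let $h,h'$ come from paths $(g_i),(g_i')$. Let $k$ be the smaller of their starting indices and let $d\in\{0,1,\dots,\infty\}$ be the length of their common initial segment. By the choice of $\kappa$, the terms $g_i$ and $g'_{i'}$ can lie in the same $G_n$ only if $i=i'\leq d$. Hence (ii) and (iii) give, for $m\leq k$,
\[
|S_m(h,h')|\leq\rho_k\Big(1-\theta^d+(1-\theta)\theta^d\|S_m\|+\frac1k\Big).
\]
Put $e:=\theta^d+1/k$. For $l\leq3$, we obtain
\[
|S_l(h,h')|\leq1-\rho_k\Big(\frac{\theta^d}2+\frac1k\Big)\leq1-\frac e4.
\]
For $m\leq k$, we obtain $|S_m(h,h')|\leq1+(1+\|S_m\|)e$. For $m>k$, we have $e\geq1/m$ and $|S_m(h,h')|\leq\alpha^2\|S_m\|$. These estimates provide the constants $C_m$.
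\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
(c)$\Rightarrow$(a). Condition (c) does not depend on the norms. For reflexive spaces, the canonical map from $X\pten Y$ to the dual of the space $\mathcal K(X,Y^*)$ of compact operators is a metric surjection \cite{FS}. Under (c) it is injective, hence an isometry. By \cite{RS82}, the extreme points of the ball of this dual are exactly the functionals $x\otimes y$ with $x\in\Ext(B_X)$ and $y\in\Ext(B_Y)$.

(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). The projective tensor product distributes over $\ell_1$-sums, and an exposed point of the ball of an $\ell_1$-summand is exposed in the whole ball. Hence (b) passes to complemented subspaces of $X$ and $Y$. By Lemma~\ref{lem:nonreflexive}, both spaces are reflexive.

Suppose that some non-zero tensor annihilates all compact forms. It lies in $X_0\pten Y_0$ for some separable complemented subspaces $X_0,Y_0$, and compact forms on $X_0\times Y_0$ have compact extensions. So we may assume that $X$ and $Y$ are separable. Put $Z:=X\pten Y$. Fact~\ref{fact:omega} and Lemmas~\ref{lem:average} and~\ref{lem:single} give $\Gamma\subseteq\Omega_r$, $T$, $u$ and $(Q_m)$ satisfying \eqref{unique}. The tensor $u$ is non-zero and annihilates all compact forms, so it is not elementary.

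Take $V:=X\oplus_\infty Y$ and $J((a,b),(a',b')):=a\otimes b'$. Let $S_1=S_2=S_3:=T\circ J$ and $S_{m+3}:=Q_m\circ J$. The weak-star closure of the set in braces in \eqref{hyp} contains $\Gamma$, so \eqref{hyp} follows from Mazur's theorem. Let $\mathcal A$ be given by Lemma~\ref{lem:paths}, with coordinate projections $\mathcal A_1\subseteq X$ and $\mathcal A_2\subseteq Y$. Use the norms generated by
\[
A:=\eta B_X\cup\mathcal A_1\qquad\text{and}\qquad B:=\eta B_Y\cup\mathcal A_2,
\]
where $\eta>0$ is so small that $|T|\leq1/2$ on $\eta B_X\otimes B$ and on $A\otimes\eta B_Y$. The new unit ball of $Z$ contains $u$. For suitable constants $C_m'$, the convex inequalities
\begin{equation}\label{convex}
T(v)\leq1\qquad\text{and}\qquad|Q_m(v)|\leq1+C_m'(1-T(v))
\end{equation}
hold on $\pm A\otimes B$. By \eqref{balls}, they hold on the whole ball. In view of \eqref{unique}, $T$ exposes $u$. This contradicts (b).
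\end{proof}

\begin{corollary}\label{cor}
Let $X$ be a Banach space of dimension at least two.
\begin{enumerate}[(1)]
\item $X$ is reflexive if and only if the pair $(\R^2,X)$ satisfies {\rm(b)}.
\item $X$ is reflexive and has the CAP if and only if the pair $(X,X^*)$ satisfies {\rm(b)}. Here the two norms are chosen independently.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. For reflexive $X$ we have $(X\pten X^*)^*=\mathcal L(X)$. The weak-star topology and the topology of compact convergence have the same continuous functionals \cite[I, Proposition~1.e.3]{LT}. Thus the compact operators are weak-star dense in $\mathcal L(X)$ if and only if $X$ has the CAP, which gives (2).
\end{proof}

\section{The symmetric projective tensor product}\label{sec:sym}

For symmetric squares we obtain an equally complete answer.

\begin{introthm}\label{thm:sym}
For a Banach space $X$, the following statements are equivalent.
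\begin{enumerate}[(a)]
\item For every equivalent norm on $X$, every extreme point of $B_{\sten X}$ has the form $\pm x^{\otimes2}$.
\item The same holds for every exposed point.
\item $X$ is reflexive, and the $2$-homogeneous polynomials which are weakly continuous on bounded sets separate the points of $\sten X$.
\end{enumerate}
\end{introthm}

The transfer argument of \cite{DMR} requires $X$ to be a particular direct sum, so we work directly in $X$. Throughout this section, $Z:=\sten X$. As before, the non-reflexive and reflexive cases are treated separately.

\begin{lemma}\label{lem:symnon}
If $X$ is not reflexive, then {\rm(b)} fails.
\end{lemma}

\begin{proof}
Write $X=\R^2\oplus\R^2\oplus X_1$. Let $z_1,z_2,z_3$ lie in the first plane and let $z_4,z_5,z_6$ be their copies in the second. Put $\sigma_j:=1$ for $j\leq3$ and $\sigma_j:=-1$ for $j\geq4$. Let $T$ be the polynomial $(z,z',y)\mapsto|z|^2-|z'|^2$.

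Apply Fact~\ref{fact:basic} to $X_1$. Let $Z_0$ be the closed span of the tensors $y_n\vee y_k$, and choose $(P_l)\subseteq Z^*$ separating its points. By Ramsey's theorem and diagonalization, we may assume that $P_l(y_n\vee y_k)$ has a limit $q_l$ as $k>n\to\infty$. Replace $(y_n)$ by averages over successive blocks whose lengths tend to infinity. The conclusion of Fact~\ref{fact:basic} persists, and now $P_l(y_n\vee y_k)\to q_l$ as $n,k\to\infty$, with $n=k$ allowed.

Use the norm generated by $A:=\eta B_X\cup\{\rho_n(z_j+y_n):j\leq6,\ n\in\N\}$. For small $\eta$ we have $T\leq1/2$ on $\pm A\vee A$, except at the tensors $\sigma_j\rho_n\rho_k(z_j+y_n)\vee(z_j+y_k)$, where $T$ equals $\rho_n\rho_k$. The rank four tensor
\[
u:=\frac16\sum_j\sigma_jz_j^{\otimes2}=\frac16\sum_j\sigma_j(z_j+y_n)^{\otimes2}
\]
belongs to the new ball of $Z$, and $T(u)=1$.

Let $v$ be a point of that ball with $T(v)=1$. By \eqref{balls} and Fact~\ref{fact:slice}, $v=\lim v_m$, where $v_m$ is a convex combination of tensors $\sigma_j(z_j+y_n)\vee(z_j+y_k)$ with $n,k\geq m$. We may assume that the total weight of $j$ in $v_m$ tends to some $t_j$. Consider the decomposition
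\[
Z=\sten\R^4\ \oplus\ (\R^4\otimes X_1)\ \oplus\ \sten X_1.
\]
The first component of $v$ is $\sum_j\sigma_jt_jz_j^{\otimes2}$. As in Lemma~\ref{lem:nonreflexive}, the second component is zero and $\sum_j\sigma_jt_jz_j=0$. The third component $v''$ lies in $Z_0$. The operator $y^{\otimes2}\mapsto y^*(y)y$ sends $v''$ into every $[y_n]_{n\geq m}$, hence to zero. Applying $y^*$ gives $\sum_j\sigma_jt_j=0$. It follows that every $t_j$ equals $1/6$, and that $P_l(v'')=q_l\sum_j\sigma_jt_j=0$ for all $l$. Thus $v''=0$ and $v=u$.
\end{proof}

\begin{lemma}\label{lem:symref}
If $X$ is separable and reflexive and {\rm(c)} fails, then {\rm(b)} fails.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq Z^{**}$ consist of the weak-star limits of nets $a_\alpha^{\otimes2}$ with $(a_\alpha)\subseteq B_X$ weakly null. Since
\begin{equation}\label{square}
(x+a)^{\otimes2}=x^{\otimes2}+2\,x\vee a+a^{\otimes2},
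\end{equation}
the argument of Fact~\ref{fact:omega} shows that $\Omega$ is additive. The same identity shows that a polynomial vanishes on $\Omega$ exactly when it is weakly continuous on bounded sets. The proof of Lemma~\ref{lem:average} now applies with $\Sigma$ the closure of the triples $(\sigma,x,\sigma x^{\otimes2})$, where $\sigma=\pm1$ and $x\in B_X$. Indeed, \eqref{square} gives $\psi-\sigma x^{\otimes2}\in4\sigma\Omega$ for $(\sigma,x,\psi)\in\Sigma$. Hence $\caco^{w^*}(\Omega)\cap Z\neq\{0\}$.

Lemma~\ref{lem:single} gives $r,\Gamma,T,u$ and $(Q_m)$ satisfying \eqref{unique}. The non-zero tensor $u$ annihilates the square of every linear functional, so it is not of the form $\pm x^{\otimes2}$. Put $\Gamma_\pm:=(\Gamma\cap\pm\Omega_r)\cup\{0\}$. For some $t\in[0,1]$ we have
\[
u\in\cco^{w^*}\big(t\,\Gamma_++(1-t)\Gamma_-\big).
\]
Take $V:=X\oplus_\infty X$ and
\[
J((a,b),(a',b')):=t\,a\vee a'-(1-t)\,b\vee b'.
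\]
Let $S_1,S_2,S_3$ be the forms $T(a\vee a')$, $T(b\vee b')$ and $2T(a\vee b')$. Let the remaining $S_m$ enumerate the forms $Q_i(a\vee a')$ and $Q_i(b\vee b')$.

Given $\gamma_\pm\in\Gamma_\pm$, we can first approximate $\gamma_+$ by $a^{\otimes2}$ and then approximate $\gamma_-$ by $-b^{\otimes2}$, with $a,b\in rB_X$ weakly small and $|T(a\vee b)|\leq1/2$. By Mazur's theorem, \eqref{hyp} holds. Let $\mathcal A_1,\mathcal A_2$ be the coordinate projections of the set $\mathcal A$ given by Lemma~\ref{lem:paths}. Use the norm generated by $A:=\eta B_X\cup\mathcal A_1\cup\mathcal A_2$, with $\eta$ small.

The new ball of $Z$ contains $J(h,h)$ for all $h\in\mathcal A$, so it contains $u$. Lemma~\ref{lem:paths} gives \eqref{convex} on $\pm\mathcal A_1\vee\mathcal A_1$ and on $\pm\mathcal A_2\vee\mathcal A_2$. At all other points of $\pm A\vee A$ we have $|T|\leq1/2$. After enlarging the constants, \eqref{convex} therefore holds on the whole ball. By \eqref{unique}, $T$ exposes $u$.
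\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
(c)$\Rightarrow$(a). Every tensor lies in $\sten X_0$ for some separable $1$-complemented subspace $X_0$, so we may assume that $X$ is separable. Let $\tau$ be the Hausdorff topology induced on $Z$ by the polynomials in (c). The set $P:=\{\pm x^{\otimes2}:x\in B_X\}$ is $\tau$-compact. So is the set of Bochner integrals $\int\sigma x^{\otimes2}\,d\nu$, where $\nu$ runs over the probabilities on $\{-1,1\}\times(B_X,w)$. The latter set is convex and norm closed, and it lies between $P$ and $B_Z$. Hence it equals $B_Z$, and Milman's theorem gives $\Ext(B_Z)\subseteq P$.

(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). By Lemma~\ref{lem:symnon}, $X$ is reflexive. If (c) fails, it fails for some separable complemented subspace $X_0$. Renorm $X_0$ by Lemma~\ref{lem:symref}, obtaining $u$ and $T$. Give $X$ the norm of $X_0\oplus_1X_1$, and let $\pi$ be the projection onto $X_0$. If $x\in B_X$ and $|T(\pi x)|$ is close to $1$, then $\|x-\pi x\|$ is small. By Fact~\ref{fact:slice}, every point of $B_Z$ at which the polynomial $T\circ\pi$ equals $1$ lies in $B_{\sten X_0}$. Hence $T\circ\pi$ exposes $u$, contrary to (b).
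\end{proof}

\section{Stronger forms of extremality}\label{sec:strong}

We now show that a non-elementary tensor can be much more than exposed.

\begin{introthm}\label{thm:strong}
There are separable reflexive spaces $X,Y$ and a tensor $u$ which is both a strongly extreme point and a weakly strongly exposed point of $B_{X\pten Y}$, and which annihilates every compact form. In particular, $u$ is a non-elementary preserved extreme point.
\end{introthm}

The idea is to replace the set $\Gamma$ by the limit of a single weakly convergent sequence of elementary tensors. This limit will be a weak-star continuous character on an algebra of operators. We rely on three known results.

\begin{enumerate}[(R1)]
\item Argyros and Motakis \cite{AM} constructed a separable reflexive space $\mathfrak X_{\rm ISP}$ whose closed infinite-dimensional subspaces $E$ all have the following properties. Every operator on $E$ is a scalar multiple of the identity plus a strictly singular operator. The product of any three strictly singular operators on $E$ is compact. The space $E$ admits both $\ell_1$ and $c_0$ as spreading models. Every strictly singular operator on $E$ sends sequences generating a $c_0$ spreading model to norm null sequences.
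\item A Banach space which fails type $p$ for some $p<2$ has a closed subspace without the CAP (Szankowski \cite{Sz}; see \cite[II, Theorem~1.g.6]{LT}).
\item Every normalized weakly null sequence has a convexly unconditional subsequence $(d_n)$ (Argyros, Mercourakis and Tsarpalias \cite{AMT}). This means that for each $\delta>0$ there is $c>0$ such that $\sum|t_n|\leq1$ and $\|\sum t_nd_n\|>\delta$ imply $\|\sum\pm t_nd_n\|>c$ for all choices of signs.
\end{enumerate}

\begin{lemma}\label{lem:character}
There are a separable reflexive space $E$ and weakly null sequences $(x_n)\subseteq E$ and $(x_n^*)\subseteq E^*$, with $x_n^*(x_n)=1$, such that $(x_n\otimes x_n^*)$ converges weakly in $E\pten E^*$.
\end{lemma}

\begin{proof}
The space $\mathfrak X_{\rm ISP}$ admits an $\ell_1$ spreading model, so it has no non-trivial type. By (R2), it has a subspace $E$ without the CAP. By (R1), the strictly singular operators form a hyperplane $\mathcal S$ of $\mathcal L(E)=(E\pten E^*)^*$, which does not contain the identity $I$.

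A hyperplane is either weak-star closed or weak-star dense. Suppose that $\mathcal S$ is dense. Since $E$ is reflexive, multiplication in $\mathcal L(E)$ is separately weak-star continuous. Taking limits in one factor at a time, we see that the products of three elements of $\mathcal S$ are weak-star dense. These products are compact. As in the proof of Corollary~\ref{cor}, it follows that $E$ has the CAP, a contradiction. Hence $\mathcal S$ is closed, and there is $u\in E\pten E^*$ such that
\[
\langle\lambda I+S,u\rangle=\lambda\qquad(\lambda\in\R,\ S\in\mathcal S).
\]

Take a normalized sequence $(x_n)\subseteq E$ generating a $c_0$ spreading model. It is weakly null. Choose norming functionals for it, pass to a weakly convergent subsequence, subtract the limit and rescale. This gives a weakly null sequence $(x_n^*)$ with $x_n^*(x_n)=1$. For $S\in\mathcal S$ we have $\|Sx_n\|\to0$, so $x_n^*((\lambda I+S)x_n)\to\lambda$. Thus $x_n\otimes x_n^*\to u$ weakly.
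\end{proof}

Rodr\'iguez and Rueda Zoca \cite{RRZ} asked whether a weakly convergent sequence of elementary tensors with weakly null factors must be weakly null. Petitjean \cite{Pet} derived a positive answer from the weak closedness of the set of elementary tensors, which holds when one factor has the approximation property. Lemma~\ref{lem:character} shows that both statements fail for general Banach spaces.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take the sequences of Lemma~\ref{lem:character} and let $u$ be the weak limit of $x_n\otimes x_n^*$. Put $T(x,x^*):=x^*(x)$. Then $T(u)=1$, and $u$ annihilates the compact forms by Fact~\ref{fact:omega}. The sequence $d_n:=x_n\otimes x_n^*-u$ is weakly null. Testing against forms of rank one gives $\|d_n\|\geq\|x_n\|\|x_n^*\|\geq1$.

Pass to a subsequence such that $|x_k^*(x_n)|\leq1/2$ for $k\neq n$ and such that $(d_n/\|d_n\|)$ is convexly unconditional. By (R3) and convexity, the following holds for every bounded sequence $(t^k)$ in $\ell_1$:
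\begin{equation}\label{cu}
\text{if }\sum_nt_n^kd_n\to0\text{ and }|s_n^k|\leq|t_n^k|,\text{ then }\sum_ns_n^kd_n\to0.
\end{equation}
Both limits are in norm, so \eqref{cu} is unaffected by renorming.

Let $X$ and $Y$ be $E$ and $E^*$ with the norms generated by
\[
A:=\eta B_E\cup\{\rho_nx_n:n\in\N\}\quad\text{and}\quad B:=\eta B_{E^*}\cup\{x_n^*:n\in\N\}.
\]
For small $\eta$ we have $T\leq1/2$ on $\pm A\otimes B$, except at $\rho_nx_n\otimes x_n^*$, where $T$ equals $\rho_n$. Being the weak limit of these tensors, $u$ belongs to $B_{X\pten Y}$.

Let $v_k\in B_{X\pten Y}$ satisfy $T(v_k)\to1$. By Fact~\ref{fact:slice}, there are finitely supported probability vectors $s^k$, with $\min\operatorname{supp}s^k\to\infty$, such that
\[
\Big\|v_k-u-\sum_ns_n^kd_n\Big\|\to0.
\]
Hence $v_k\to u$ weakly, and $u$ is weakly strongly exposed.

Finally, let $v_k,\tilde v_k\in B_{X\pten Y}$ satisfy $(v_k+\tilde v_k)/2\to u$. Then $T(v_k)\to1$ and $T(\tilde v_k)\to1$. The corresponding probability vectors satisfy $\sum_n(s_n^k+\tilde s_n^k)d_n\to0$ in norm. By \eqref{cu}, $v_k\to u$ in norm. Thus $u$ is strongly extreme.
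\end{proof}

\section{Tensor products of extreme points}

We close with the reverse inclusion in \eqref{RS}. Note that every extreme point of the ball of a reflexive space is preserved.

\begin{introthm}\label{thm:products}
Let $X$ and $Y$ be non-zero reflexive spaces.
\begin{enumerate}[(a)]
\item The set $\Ext(B_X)\otimes\Ext(B_Y)$ consists of extreme points of $B_{X\pten Y}$ for all equivalent norms if and only if the compact forms separate the points of $X\pten Y$.
\item It consists of preserved extreme points for all equivalent norms if and only if every bounded form on $X\times Y$ is compact.
\end{enumerate}
When either condition fails, the counterexample can be taken to be a product of two weakly strongly exposed points.
\end{introthm}

In particular, \cite[Question~3.9]{GGMR} has a negative answer already for renormings of $\ell_2$. This strengthens an example of \cite{GGMR}, in which a product of weakly strongly exposed points fails to be weakly strongly exposed.

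\begin{proof}
Put $Z:=X\pten Y$. Sufficiency in (a) is the implication (c)$\Rightarrow$(a) of Theorem~\ref{thm:full}, whose proof does not use the dimensions. If every form is compact, that proof also gives $Z=Z^{**}$. This yields sufficiency in (b), which was obtained in \cite{APEP}.

For necessity, we find finite sets $G_n\subseteq B_X\times B_Y$, whose coordinates tend weakly to zero uniformly, and tensors $v_n\in\co\{a\otimes b:(a,b)\in G_n\}$ such that $(v_n)$ has no weakly null subnet.

If the condition in (b) fails, take the singletons given by \eqref{noncompact}. If the condition in (a) fails, pass to separable complemented subspaces, as in the proof of Theorem~\ref{thm:full}. Lemma~\ref{lem:average} gives a non-zero $w\in\cco^{w^*}(\Omega)\cap Z$. Since the balls of these subspaces are weakly metrizable, Mazur's theorem provides $G_n$ and $v_n$ with $v_n\to w$ in norm.

Choose unit vectors $x,y$ and unit functionals $x^*,y^*$ with $x^*(x)=y^*(y)=1$. Passing to a subsequence, assume that $|x^*(a)|,|y^*(b)|\leq1/n$ for $(a,b)\in G_n$. Give $X$ the norm generated by
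\[
\tfrac12B_X\cup\{\rho_n(x\pm a):(a,b)\in G_n,\ n\in\N\},
\]
and renorm $Y$ in the same way. The new ball of $X$ contains $x$, and
\[
0\leq x^*(\rho_n(x\pm a))\leq\frac{n+1}{n+2}.
\]
By Fact~\ref{fact:slice}, $x^*$ weakly strongly exposes $x$. Likewise, $y^*$ weakly strongly exposes $y$. On the other hand,
\[
x\otimes y\pm a\otimes b=\tfrac12\big((x+a)\otimes(y\pm b)+(x-a)\otimes(y\mp b)\big),
\]
so $\rho_n^2(x\otimes y\pm v_n)\in B_Z$. If $\phi$ is a weak-star cluster point of $(v_n)$, then $\phi\neq0$ and $x\otimes y\pm\phi\in B_{Z^{**}}$. Hence $x\otimes y$ is not a preserved extreme point. When the condition in (a) fails, $\phi=w$ belongs to $Z$, and $x\otimes y$ is not extreme.
\end{proof}

\end{document}
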